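# Completeness for Probabilistic Boolean Tapes by Evaluation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonchi and Cioffo recently axiomatised the equality of probabilistic Boolean circuits, as sub-Markov kernels, by encoding circuits into tape diagrams. We give a short proof of their completeness theorem, made of two inductions: Boolean inputs separate tapes, and tapes can be evaluated on Boolean inputs. The proof needs neither completeness for (partial) Boolean circuits nor the theory of convex biproducts. It also shows that the axioms for circuits can be cut down to the truth tables of the gates.

## 1 Introduction

String diagrams are a natural syntax for computations in which copying and discarding must be accounted for. Probabilistic programs are a typical case, since using one coin toss twice differs from tossing twice. Once a diagrammatic language has a compositional semantics, one asks for laws that derive every equality holding in that semantics.

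We consider this question for the *probabilistic Boolean circuits* of Piedeleu, Torres-Ruiz, Silva and Zanasi [12], which are built from the following generators, with $p\in(0,1)$.

$$
\overbrace{\mathsf{and}\quad \mathsf{not}\quad k_1\quad \mathsf{cp}\quad \mathsf{del}\quad \mathsf{cocp}}^{PB}\qquad \mathsf{flip}_p
$$

The first five are conjunction, negation, the constant $1$, copy and discard. The gate $\mathsf{cocp}$ passes on two equal inputs as a single value and fails on unequal ones, while $\mathsf{flip}_p$ tosses a coin of bias $p$. A circuit thus sends Boolean vectors to subdistributions of Boolean vectors.

Such circuits can be encoded into *probabilistic Boolean tapes* [4], where circuits over $PB$ are combined by probabilistic branching. Bonchi and Cioffo [2] defined a congruence $\sim$ on tapes and proved that, for all tapes $s,t$ of the same type,

$$[\![s]\!]=[\![t]\!]\quad\text{if and only if}\quad s\sim t .$$

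Their proof rests on completeness for Boolean circuits, on a new completeness theorem for partial Boolean circuits, on an isomorphism between tapes and stochastic matrices of string diagrams, and on the universal property of convex products.

We prove the same theorem, for the same axioms and all types, without these four results. Each possible input $x$ is named by a tape $\widehat x$, and each subdistribution $d$ by a convex combination $\widehat d$ of such tapes. We show two facts.

- *Separation* (Lemma 6): if $\widehat x;s\sim\widehat x;t$ for all $x$, then $s\sim t$.
- *Evaluation* (Lemma 7): $\widehat x;t\sim\widehat{[\![t]\!](x)}$.

Completeness follows in one line. The argument is short for two reasons. First, circuits are only ever run on constants, so they need not be classified up to equivalence. Second, both lemmas allow an arbitrary codomain, so a tape never has to be reassembled from its projections. Apart from the definition of tapes and their semantics, the only external result we use is the classical description of free convex algebras (Theorem 3).

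**Related Work.** The closest work is [2], to which the axioms and the theorem are due. So is the idea of reducing to Boolean inputs by expanding the identity and cancelling a scalar, carried out there for types $A^n\to A^m$. Our Lemma 6 is that argument, run one wire at a time and with any codomain. The matrix isomorphism comes from [1], which treats circuits without $\mathsf{cocp}$. The extended version [3] of these two papers simplifies part of their categorical groundwork, and keeps the route through partial Boolean circuits and stochastic matrices.

Evaluating closed circuits by truth tables is a familiar technique [7, 10]. Lemma 7 extends it to tapes and takes the place of the machinery above. The elementary laws in Lemma 4 are known [1, 8], and we include their proofs. Fritz [9] presents stochastic matrices using $\oplus$ alone, while the axioms of [12] for circuits with $\mathsf{cocp}$ capture equality up to a positive scalar.

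**Synopsis.** Section 2 derives the truth tables of the gates from the axioms for circuits. Section 3 recalls tapes and the encoding, and Section 4 their convex structure. Section 5 states the axioms and proves completeness. The appendix shows that the choice of a failing circuit in the axioms is immaterial.

## 2 Partial Boolean Circuits

Composition is written from left to right, as $c;d$. Let $\mathbf{Diag}_{PB}$ be the strict symmetric monoidal category freely generated by an object $A$ and arrows

$$
\mathsf{and},\mathsf{cocp}\colon A^2\to A\qquad \mathsf{not}\colon A\to A\qquad k_1\colon 1\to A\qquad \mathsf{cp}\colon A\to A^2\qquad \mathsf{del}\colon A\to 1 .
$$

Its arrows are *partial Boolean circuits*. With $2=\{0,1\}$ and the generators read as in the introduction, a circuit $c\colon A^n\to A^m$ denotes a partial function $v\mapsto c(v)$ from $2^n$ to $2^m$.

A *gate* is a generator or the symmetry $\sigma\colon A^2\to A^2$. A *layer* is a circuit $\mathrm{id}_{A^i}\otimes g\otimes\mathrm{id}_{A^j}$ with $g$ a gate. By the interchange law, every circuit is a composite of zero or more layers. For $v\in 2^n$ we put

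$$
k_0:=k_1;\mathsf{not}\qquad k_v:=k_{v_1}\otimes\dots\otimes k_{v_n}\qquad \bot:=(k_0\otimes k_1);\mathsf{cocp},
$$

where $k_v=\mathrm{id}_1$ if $n=0$. For $b\in 2$, we write $e_b\colon A\to 1$ for the test of [2], a circuit defined exactly on the input $b$. Its shape plays no role.

The monoidal theory $\mathbb{PB}$ of [2] contains the laws of Boolean algebras, the comonoid laws for $\mathsf{cp}$ and $\mathsf{del}$, their naturality with respect to the Boolean gates, and seven laws (P1)–(P7) for $\mathsf{cocp}$. We write $=_{\mathbb{PB}}$ for the congruence it generates. The completeness proof uses only the following of its axioms.

$$
\begin{array}{lll}
\text{(a)} & \mathsf{not};\mathsf{not}=\mathrm{id}_A & \\
\text{(b)} & k_1;\mathsf{cp}=k_1\otimes k_1 & \mathsf{not};\mathsf{cp}=\mathsf{cp};(\mathsf{not}\otimes\mathsf{not})\\
\text{(c)} & k_1;\mathsf{del}=\mathrm{id}_1 & \mathsf{not};\mathsf{del}=\mathsf{del}\\
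\text{(d)} & (k_1\otimes\mathrm{id}_A);\mathsf{and}=\mathrm{id}_A=(\mathrm{id}_A\otimes k_1);\mathsf{and}\quad & \mathsf{cp};\mathsf{and}=\mathrm{id}_A\\
\text{(e)} & \mathsf{cp};\mathsf{cocp}=\mathrm{id}_A & \sigma;\mathsf{cocp}=\mathsf{cocp}
\end{array}
$$

**Lemma 1 (Truth tables).** *Let $g\colon A^n\to A^m$ be a gate and $v\in 2^n$. If $g(v)$ is defined, then $k_v;g=_{\mathbb{PB}}k_{g(v)}$. Otherwise $g=\mathsf{cocp}$ and $k_v;g=_{\mathbb{PB}}\bot$.*

*Proof.* The case of $k_1$ is trivial, and that of $\sigma$ is naturality of the symmetry. For $\mathsf{not}$, use the definition of $k_0$ and (a).

For $\mathsf{cp}$ and $\mathsf{del}$, the first equations of (b) and (c) settle the input $1$. The second equations reduce the input $0$ to the input $1$, since $k_0=k_1;\mathsf{not}$. In particular, $k_b\otimes k_b=_{\mathbb{PB}}k_b;\mathsf{cp}$.

Hence $\mathsf{cp};\mathsf{and}=\mathrm{id}_A$ and $\mathsf{cp};\mathsf{cocp}=\mathrm{id}_A$ settle $\mathsf{and}$ and $\mathsf{cocp}$ on equal inputs. On unequal inputs, use the unit laws in (d) for $\mathsf{and}$, and the definition of $\bot$ together with $\sigma;\mathsf{cocp}=\mathsf{cocp}$ for $\mathsf{cocp}$. ∎

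## 3 Probabilistic Circuits and Tapes

Let $\mathcal D(X)$ be the set of finitely supported subdistributions on $X$. It contains the Dirac distributions $\delta_x$ and the null subdistribution $\star$, and is closed under $d+_pd':=pd+(1-p)d'$. The arrows $X\to Y$ of the Kleisli category $\mathcal{KL}(\mathcal D)$ are the functions $X\to\mathcal D(Y)$. Regarding $d\in\mathcal D(X)$ as an arrow $1\to X$, composition is given by $d;f=\sum_x d(x)f(x)$. Cartesian product and disjoint union give two monoidal products $\otimes$ and $\oplus$. A partial function is regarded as the arrow returning $\delta_y$ where its value is $y$, and $\star$ where it is undefined.

*Probabilistic Boolean circuits* are obtained by adding the generators $\mathsf{flip}_p\colon 1\to A$ to $PB$. Their semantics is the symmetric monoidal functor $[\![-]\!]$ into $\mathcal{KL}(\mathcal D)$ that reads the generators of $PB$ as above and $\mathsf{flip}_p$ as $\delta_1+_p\delta_0$.

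We now recall tapes [4, 5], in term notation. A *monomial* $U,V$ is a power of $A$. A *polynomial* $P,Q$ is a finite formal sum of monomials, the empty sum being $0$. Tapes are built with $;$ and $\oplus$ from identities, symmetries $\sigma^\oplus_{U,V}$, a tape $\overline c\colon U\to V$ for each partial Boolean circuit $c\colon U\to V$, and

$$
\Delta^p_U\colon U\to U\oplus U\qquad {!}_U\colon U\to 0\qquad \nabla_U\colon U\oplus U\to U\qquad {?}_U\colon 0\to U .
$$

These four families extend to polynomials. They are all $\mathrm{id}_0$ at $0$, and

$$
\begin{array}{ll}
{!}_{P\oplus Q}={!}_P\oplus{!}_Q\quad & \Delta^p_{P\oplus Q}=(\Delta^p_P\oplus\Delta^p_Q);(\mathrm{id}_P\oplus\sigma^\oplus_{P,Q}\oplus\mathrm{id}_Q)\\
{?}_{P\oplus Q}={?}_P\oplus{?}_Q & \nabla_{P\oplus Q}=(\mathrm{id}_P\oplus\sigma^\oplus_{Q,P}\oplus\mathrm{id}_Q);(\nabla_P\oplus\nabla_Q).
\end{array}
$$

The category $\mathbf T=\mathbf T(\mathbf{Diag}_{PB})$ consists of tapes modulo the laws of strict symmetric monoidal categories for $\oplus$, the laws $\overline{\mathrm{id}_U}=\mathrm{id}_U$ and $\overline{c;d}=\overline c;\overline d$, and the laws below. Here $\tilde p=pq$, $\tilde q=\frac{p(1-q)}{1-pq}$, and $t\colon P\to Q$ is any tape.

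$$
\begin{array}{lll}
\text{(as)} & (\nabla\oplus\mathrm{id});\nabla=(\mathrm{id}\oplus\nabla);\nabla\quad & \Delta^p;(\Delta^q\oplus\mathrm{id})=\Delta^{\tilde p};(\mathrm{id}\oplus\Delta^{\tilde q})\\
\text{(sym)} & \sigma^\oplus;\nabla=\nabla & \Delta^p;\sigma^\oplus=\Delta^{1-p}\\
\text{(un), (idem)} & ({?}\oplus\mathrm{id});\nabla=\mathrm{id} & \Delta^p;\nabla=\mathrm{id}\\
\text{(nat)} & \nabla_P;t=(t\oplus t);\nabla_Q & t;\Delta^p_Q=\Delta^p_P;(t\oplus t)\\
 & {?}_P;t={?}_Q & t;{!}_Q={!}_P
\end{array}
$$

For $s,t\colon P\to Q$ we define

$$
s+_pt:=\Delta^p_P;(s\oplus t);\nabla_Q\qquad \star_{P,Q}:={!}_P;{?}_Q\qquad p\cdot t:=t+_p\star ,
$$

and we let $;$ bind more tightly than $+_p$. The injections into $P_1\oplus P_2$ are $\iota_1:=\mathrm{id}_{P_1}\oplus{?}_{P_2}$ and $\iota_2:={?}_{P_1}\oplus\mathrm{id}_{P_2}$.

Tapes also carry a product $\otimes$, defined by whiskering [4]. We need one case of the definition: for a monomial $U$, the tape $t\otimes\mathrm{id}_U$ is obtained from $t$ by replacing each monomial $V$ with $V\otimes U$ and each $\overline c$ with $\overline{c\otimes\mathrm{id}_U}$. In particular, $-\otimes\mathrm{id}_U$ preserves $+_p$ and $\star$.

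The semantics sends $P=A^{n_1}\oplus\dots\oplus A^{n_r}$ to the disjoint union $|P|$ of the sets $2^{n_i}$. It sends $\overline c$ to the partial function denoted by $c$, and

$$
[\![\Delta^p]\!](x)=\delta_{\iota_1(x)}+_p\delta_{\iota_2(x)}\qquad [\![{!}]\!](x)=\star\qquad [\![\nabla]\!](\iota_j(x))=\delta_x ,
$$

while $[\![{?}]\!]$ is the empty map. This defines a functor $[\![-]\!]\colon\mathbf T\to\mathcal{KL}(\mathcal D)$ preserving $\oplus$, its symmetries, and $\otimes$ [4]. It sends $\iota_j$ to the inclusion of the $j$-th summand, and $+_p$ and $\star$ to the pointwise operations.

The encoding $\mathcal E$ of [4] preserves identities, $;$ and $\otimes$. It sends a gate $g$ to $\overline g$, and $\mathsf{flip}_p$ to $\overline{k_1}+_p\overline{k_0}$.

**Proposition 2.** *For every probabilistic Boolean circuit $c$, $[\![\mathcal E(c)]\!]=[\![c]\!]$.*

*Proof.* Both sides preserve identities, $;$ and $\otimes$, and they agree on gates and on $\mathsf{flip}_p$. ∎

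## 4 On the Convex Structure of Tapes

A *pointed convex algebra* (pca) is a set with an element $\star$ and binary operations $+_p$, for $p\in(0,1)$, satisfying

$$
(x+_qy)+_pz=x+_{\tilde p}(y+_{\tilde q}z)\qquad x+_py=y+_{1-p}x\qquad x+_px=x .
$$

Morphisms of pcas preserve $\star$ and all $+_p$. The following fact is classical, and goes back to Stone [11]; see [6] for the pointed version.

**Theorem 3.** *For every set $X$ and pca $Y$, each function $f\colon X\to Y$ extends to a unique pca morphism $\mathcal D(X)\to Y$ sending $\delta_x$ to $f(x)$.*

The next lemma collects what we need from the laws of $\mathbf T$.

**Lemma 4.** *The following hold in $\mathbf T$.*

1. *Every homset is a pca, and composition is a pca morphism in each argument.*
2. *$\iota_j;(t_1\oplus t_2)=t_j;\iota_j$, $\ \iota_j;\sigma^\oplus=\iota_{3-j}$ and $\iota_j;\nabla=\mathrm{id}$.*
3. *Every $t\colon P_1\oplus P_2\to Q$ equals $((\iota_1;t)\oplus(\iota_2;t));\nabla_Q$, and every $t\colon 0\to Q$ equals ${?}_Q$.*
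4. *$\Delta^p=\iota_1+_p\iota_2$, $\ {!}_P=\star_{P,0}$ and ${?}_P=\star_{0,P}$.*

*Proof.* (1) The four laws (nat) show that composition on either side preserves $+_p$ and $\star$. They also give $t+_pt=t;\Delta^p;\nabla$, which is $t$ by (idem). By (sym) and naturality of $\sigma^\oplus$,

$$s+_pt=\Delta^p;(s\oplus t);\sigma^\oplus;\nabla=\Delta^p;\sigma^\oplus;(t\oplus s);\nabla=t+_{1-p}s .$$

Finally, $(r+_qs)+_pt=\Delta^p;(\Delta^q\oplus\mathrm{id});(r\oplus s\oplus t);(\nabla\oplus\mathrm{id});\nabla$. Applying (as) at both ends yields $r+_{\tilde p}(s+_{\tilde q}t)$.

(2) The first two equations follow from naturality of ${?}$ and of $\sigma^\oplus$, respectively. The third is (un) for $j=2$, and then $\iota_1;\nabla=\iota_1;\sigma^\oplus;\nabla=\iota_2;\nabla$.

(3, 4) Unfolding $\nabla_{P_1\oplus P_2}$ and using naturality of $\sigma^\oplus$, we get

$$
(\iota_1\oplus\iota_2);\nabla_{P_1\oplus P_2}=(\mathrm{id}_{P_1}\oplus{?}_{P_1}\oplus{?}_{P_2}\oplus\mathrm{id}_{P_2});(\nabla_{P_1}\oplus\nabla_{P_2})=\mathrm{id},
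$$

where the last step is (2). Postcomposing with $t$ and using (nat) gives the first claim of (3). Precomposing with $\Delta^p$, when $P_1=P_2$, gives the first claim of (4). The other claims follow from ${?}_0={!}_0=\mathrm{id}_0$ and (nat). ∎

We can now name inputs by tapes. If $x\in|P|$ is the vector $v$ in the summand $U$ of $P=P'\oplus U\oplus P''$, put

$$\widehat x:={?}_{P'}\oplus\overline{k_v}\oplus{?}_{P''}\colon 1\to P .$$

Since ${?}_{P\oplus Q}={?}_P\oplus{?}_Q$, for every $x\in|P_j|$ we have

$$\widehat x;\iota_j=\widehat{\iota_j(x)}. \tag{1}$$

By Lemma 4(1) and Theorem 3, the map $x\mapsto\widehat x$ extends to a pca morphism

$$\mathcal D(|P|)\to\mathbf T[1,P],\qquad d\mapsto\widehat d,\qquad\text{with }\widehat{\delta_x}=\widehat x .$$

## 5 Completeness of the Axioms for Tapes

### 5.1 Axiomatisation

Following [2], let $\sim$ be the least congruence on $\mathbf T$, with respect to $;$, $\oplus$ and $\otimes$, such that $\overline c\sim\overline d$ whenever $c=_{\mathbb{PB}}d$, and

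$$\overline\bot\sim\star_{1,A}\tag{T1}$$

$$\tfrac12\cdot\mathrm{id}_A\ \sim\ \overline{e_1;k_1}+_{1/2}\overline{e_0;k_0}\tag{T2}$$

$$p\cdot s\sim p\cdot t\ \Longrightarrow\ s\sim t\qquad\text{for all } p\in(0,1).\tag{T3}$$

This is the relation written $\dot\sim$ in [2]. Any other nowhere defined circuit $1\to A$ could replace $\bot$ in (T1), as Lemma 11 shows. Since $+_p$ is defined from $;$ and $\oplus$, each quotient $\mathbf T[P,Q]/{\sim}$ is again a pca.

**Proposition 5 (Soundness).** *If $s\sim t$, then $[\![s]\!]=[\![t]\!]$.*

*Proof.* Semantic equality is a congruence because $[\![-]\!]$ preserves $;$, $\oplus$ and $\otimes$. The axioms of $\mathbb{PB}$ are finitely many identities between partial Boolean functions, each verified by its truth table. Both sides of (T1) denote the null subdistribution, and both sides of (T2) send $b$ to $\frac12\delta_b$. Rule (T3) holds because $p\neq0$. ∎

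### 5.2 Completeness

The first lemma is the only place where (T2) and (T3) are used.

**Lemma 6 (Separation).** *Let $s,t\colon P\to Q$. If $\widehat x;s\sim\widehat x;t$ for all $x\in|P|$, then $s\sim t$.*

*Proof.* We first treat $P=A^n$, by induction on $n$. For $n=0$, the only $\widehat x$ is $\mathrm{id}_1$ and there is nothing to prove.

Let $P=A\otimes U$ with $U=A^n$. For $b\in2$, put

$$s_b:=\overline{k_b\otimes\mathrm{id}_U};s\qquad t_b:=\overline{k_b\otimes\mathrm{id}_U};t .$$

For all $v\in2^n$ we have $\widehat v;s_b=\widehat{(b,v)};s\sim\widehat{(b,v)};t=\widehat v;t_b$. So $s_b\sim t_b$ by the inductive hypothesis. Tensoring (T2) with $\mathrm{id}_U$ and postcomposing with $s$ gives, by Lemma 4(1),

$$
\tfrac12\cdot s\ \sim\ \overline{e_1\otimes\mathrm{id}_U};s_1\ +_{1/2}\ \overline{e_0\otimes\mathrm{id}_U};s_0 ,
$$

and likewise for $t$. Hence $\frac12\cdot s\sim\frac12\cdot t$, and (T3) yields $s\sim t$.

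For general $P$, we use induction on the number of summands. If $P=0$, then $s={?}_Q=t$. If $P=U\oplus P'$, then by (1) the tapes $\iota_j;s$ and $\iota_j;t$ satisfy the hypothesis of the lemma, for $j=1,2$. So $\iota_j;s\sim\iota_j;t$, and Lemma 4(3) gives $s\sim t$. ∎

The second lemma is the only place where $\mathbb{PB}$ and (T1) are used.

**Lemma 7 (Evaluation).** *For all $t\colon P\to Q$ and $d\in\mathcal D(|P|)$,*

$$\widehat d\,;t\ \sim\ \widehat{d;[\![t]\!]}.$$

*Proof.* Call $t$ *good* if this holds for all $d$. As functions of $d$, both sides are pca morphisms $\mathcal D(|P|)\to\mathbf T[1,Q]/{\sim}$. By uniqueness in Theorem 3, $t$ is therefore good as soon as

$$\widehat x;t\sim\widehat{[\![t]\!](x)}\qquad\text{for all }x\in|P|.$$

We make two observations.

(i) Identities and $\star$ are good, and good tapes are closed under $;$ and $+_p$. For $;$, we have

$$\widehat d;s;t\ \sim\ \widehat{d;[\![s]\!]};t\ \sim\ \widehat{d;[\![s]\!];[\![t]\!]}.$$

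For $\star$ and $+_p$, both sides of the claim are pca morphisms as functions of $t$.

(ii) Injections are good, by (1). Moreover, a tape $t\colon P_1\oplus P_2\to Q$ is good whenever $\iota_1;t$ and $\iota_2;t$ are. Indeed, every element of $|P_1\oplus P_2|$ has the form $\iota_j(x)$, and

$$\widehat{\iota_j(x)};t=\widehat x;\iota_j;t\ \sim\ \widehat{[\![t]\!](\iota_j(x))}.$$

By (i), (ii) and Lemma 4(4), the tapes $\Delta^p$, ${!}$ and ${?}$ are good. By (i), (ii) and Lemma 4(2), the tapes $\nabla$ and $\sigma^\oplus$ are good, and good tapes are closed under $\oplus$.

It remains to treat $\overline c$. Since $c\mapsto\overline c$ preserves identities and composition, by (i) we may assume that $c$ is a layer $\mathrm{id}\otimes g\otimes\mathrm{id}$. Write an input as $x=(u,v,w)$, where $v$ is the part entering $g$. Then

$$\widehat x;\overline c=\overline{k_u\otimes(k_v;g)\otimes k_w}.$$

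If $g(v)$ is defined, Lemma 1 turns this tape into $\widehat{(u,g(v),w)}$, as required. Otherwise $[\![\overline c]\!](x)=\star$, and Lemma 1, (T1) and Lemma 4(1) give

$$
\widehat x;\overline c\ \sim\ \overline{k_u\otimes\bot\otimes k_w}
\ =\ \overline\bot;\overline{k_u\otimes\mathrm{id}_A\otimes k_w}
\ \sim\ \star;\overline{k_u\otimes\mathrm{id}_A\otimes k_w}
\ =\ \star\ =\ \widehat\star .
$$

Thus every tape is good. ∎

**Theorem 8 (Completeness).** *For all tapes $s,t\colon P\to Q$, if $[\![s]\!]=[\![t]\!]$, then $s\sim t$.*

*Proof.* By Lemma 7, for all $x\in|P|$,

$$\widehat x;s\ \sim\ \widehat{[\![s]\!](x)}\ =\ \widehat{[\![t]\!](x)}\ \sim\ \widehat x;t .$$

Lemma 6 gives $s\sim t$. ∎

Equivalently, the functor $\mathbf T/{\sim}\to\mathcal{KL}(\mathcal D)$ induced by the semantics is faithful. The result for circuits follows.

**Corollary 9.** *For all probabilistic Boolean circuits $c,d$ of the same type, $[\![c]\!]=[\![d]\!]$ if and only if $\mathcal E(c)\sim\mathcal E(d)$.*

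*Proof.* Combine Propositions 2 and 5 with Theorem 8. ∎

The proof also yields a smaller set of axioms.

**Corollary 10.** *The congruence $\sim$ is unchanged if $\mathbb{PB}$ is replaced by the monoidal theory whose only axioms are the equations of Lemma 1, and (T3) is restricted to $p=\frac12$.*

*Proof.* Let $\approx$ be the resulting congruence. It is contained in $\sim$ by Lemma 1. The proofs of Lemmas 6 and 7 use $\mathbb{PB}$ only through Lemma 1, and (T3) only for $p=\frac12$, so Theorem 8 holds for $\approx$. By Proposition 5, $s\sim t$ implies $[\![s]\!]=[\![t]\!]$, and hence $s\approx t$. ∎

## 6 Conclusions and Future Work

We derived completeness for probabilistic Boolean tapes (Theorem 8) and circuits (Corollary 9) from two inductions. Truth tables and (T1) compute the output of a tape on each input, while (T2) and (T3) allow reasoning by cases on inputs. We have not reproved completeness of $\mathbb{PB}$ for partial Boolean circuits [2] or the matrix description of tapes over an arbitrary category [1]. Both are of independent interest, but the theorem does not depend on them.

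It is suggested in [2] that tapes be extended with iteration. A counterpart of Lemma 7 would then have to evaluate loops, which amounts to solving finite systems of linear equations within the calculus. We leave open which axioms for iteration suffice for this.

## A Appendix to Section 5

This appendix is not used in the proof above. It shows that (T1) does not depend on how the failing circuit is drawn. We use two further axioms of $\mathbb{PB}$, in which $\mathsf{cp}_2\colon A^2\to A^4$ copies a pair of wires and $\mathsf{xnor}$ is a Boolean circuit computing equality:

$$
\text{(P6)}\quad\mathsf{cocp}=\mathsf{cp}_2;((\mathsf{xnor};e_1)\otimes\mathsf{and})\qquad\qquad
\text{(P7)}\quad\mathsf{and};e_1=e_1\otimes e_1 .
$$

**Lemma 11.** *Let $\bot'\colon1\to A$ be a nowhere defined partial Boolean circuit. Replacing $\bot$ by $\bot'$ in (T1) does not change $\sim$.*

*Proof.* All equalities of circuits below are modulo $\mathbb{PB}$. Put $z:=k_0;e_1\colon1\to1$. Precompose (P6) with $k_0\otimes k_1$ and (P7) with $k_0\otimes k_0$, and evaluate the Boolean gates by Lemma 1. This gives $\bot=z\otimes k_0$ and $z=z\otimes z$.

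Now evaluate $\bot'$ layer by layer with Lemma 1. Whenever $\bot$ arises, replace it by $z\otimes k_0$ and move the scalar $z$ to the front. This happens at least once, because $\bot'$ is undefined. Hence $\bot'=z\otimes k_b$ for some $b\in2$, and so

$$\bot'=\bot;\mathsf{del};k_b\qquad\text{and}\qquad\bot=\bot';\mathsf{del};k_0 .$$

Since $\star;t=\star$ for every tape $t$, each version of (T1) implies the other. ∎
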